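\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{demo}[1]{\trivlist\item[\hskip\labelsep{\it #1.}]}{\hfill\qedsymbol\endtrivlist}

\newcommand\Comp{\mathbb{C}}
\newcommand\Ftwo{\mathbb{F}_2}
\newcommand\Pf{\operatorname{Pf}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\rk{\operatorname{rk}}
\newcommand\tr{\operatorname{tr}}
\newcommand\trans{{}^t\!}
\newcommand\ep{\varepsilon}
\newcommand\KK{\boldsymbol{K}}
\newcommand\VV{\mathcal{V}}
\newcommand\PP{\mathcal{P}}
\newcommand\HH{\mathcal{H}}

\allowdisplaybreaks

\title{Pfaffian Cauchy--Binet Formulas and the Number of Pfaffians They Need}
\author{Claude}
\date{Autonomous unpublished manuscript}

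\begin{document}

\maketitle

\begin{abstract}
Okada's Pfaffian analogue of the Cauchy--Binet formula turns a sum of products of two subpfaffians into one Pfaffian.
We consider sums of products of any number of subpfaffians, taken over any number of subsets of $\{1,\dots,l\}$, with an arbitrary columnwise weight.
We find all weights for which the sum can be written with a bounded number of Pfaffians.
For large $l$ the least number is the order of the first mod $2$ homology group of an associated surface.
Every other weight requires exponentially many Pfaffians.
We also show that the bound $4^g$ in Kasteleyn's formula for perfect matchings of graphs of genus $g$ is attained for every $g$.
\end{abstract}

\section{Introduction}

This article has two goals.
The first is to extend the Pfaffian Cauchy--Binet formula to sums with any number of factors and summation indices, and to find all weights for which such an extension exists.
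The second is to prove that the resulting formulas use the least possible number of Pfaffians.

Put $[l]=\{1,\dots,l\}$.
We write $X(I;J)$ for the submatrix of $X$ with rows $I$ and columns $J$, and $X(I)$ for $X(I;I)$.
A Pfaffian of odd order is $0$.
Let $A$ and $B$ be skew-symmetric matrices of orders $m\equiv m' \bmod 2$, and let $S$ and $T$ be $m\times l$ and $m'\times l$ matrices.
Okada \cite[Theorem~3.2]{Okada} proved that
\begin{multline}
\label{eq:Okada}
\sum_{K\subset[l]}
\Pf\begin{pmatrix} A & S([m];K)\\ -\trans S([m];K) & O\end{pmatrix}
\Pf\begin{pmatrix} B & T([m'];K)\\ -\trans T([m'];K) & O\end{pmatrix}
\\
=(-1)^{\binom{m'}{2}}\Pf\begin{pmatrix} A & S\trans T\\ -T\trans S & -B\end{pmatrix}.
\end{multline}
He also gave a version with the sign $(-1)^{\binom{\#K}{2}}$ in the sum, and a Pfaffian analogue of the minor-summation formula of Ishikawa and Wakayama \cite{IW}.
He used these formulas to prove identities for Schur $Q$-functions.
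Other minor-summation formulas are given in \cite{Chern}, and hyperpfaffian versions in \cite{LT,IZ}.

Formulas with several Pfaffians are familiar from the dimer model.
Galluccio--Loebl \cite{GL} and Tesler \cite{Tesler} proved Kasteleyn's assertion that $4^g$ Pfaffians suffice to enumerate the perfect matchings of a graph of genus $g$.
Tesler also treated non-orientable surfaces, and Pham \cite{Pham} allowed monomers on the boundary of the surface.
Bravyi \cite{Bravyi} obtained the bound $4^g$ for networks of matchgates, that is, for sums of products of subpfaffians arranged on an orientable surface.
Less is known in the other direction.
Loebl and Masbaum \cite{LM} proved the optimality of $4^g$ for the even subgraph polynomial within a restricted class of formulas.
For perfect matchings, lower bounds were found in \cite{JML}, and Pant and Singh \cite{PS} proved one that is exponential in $g$ but smaller than $4^g$.

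Now we define our sums.
Divide $[r]$ into nonempty intervals $H_1<\dots<H_n$, and call the elements of $[r]$ \emph{slots}.
For $v\in[n]$, let
\begin{equation}
\label{eq:Zv}
Z_v=\begin{pmatrix} A_v & (S_i)_{i\in H_v}\\ -\trans (S_i)_{i\in H_v} & D_v\end{pmatrix}
\end{equation}
be a skew-symmetric matrix with independent indeterminates above the diagonal.
Here $A_v$ has order $m_v\ge0$, each $S_i$ is an $m_v\times l$ matrix, and $D_v$ is indexed by $H_v\times[l]$ in lexicographic order.
For an $r$-tuple $\KK=(K_1,\dots,K_r)$ of subsets of $[l]$, let $Z_v(\KK)$ be the principal submatrix that keeps all rows of $A_v$ and the rows $(i,k)$ with $k\in K_i$.
Given $f:\{0,1\}^r\to\Comp$ and $\ep\in\{0,1\}^r$, we put
\begin{gather}
\label{eq:weight}
w(\KK)=\prod_{i=1}^r(-1)^{\ep_i\binom{\#K_i}{2}}\prod_{k=1}^l f\bigl(\chi_{K_1}(k),\dots,\chi_{K_r}(k)\bigr),
\\
\label{eq:Phi}
\Phi=\sum_{\KK}w(\KK)\prod_{v=1}^n\Pf Z_v(\KK),
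\end{gather}
where $\chi_K$ is the indicator function of $K$.
We encode $f$ by the polynomial $F=\sum_p f(p)x_1^{p_1}\cdots x_r^{p_r}$.
We assume that every $x_i$ occurs in $F$ and that none divides $F$, since otherwise some $K_i$ is forced to be $\emptyset$ or $[l]$.
The left side of (\ref{eq:Okada}) is the case $n=r=2$, $F=1+x_1x_2$, $\ep=0$, $D_v=O$.

Let $Z=Z_1\oplus\dots\oplus Z_n$.
A \emph{Pfaffian term} is a polynomial
\begin{equation}
\label{eq:term}
\Pf\bigl(C+UZ\,\trans U\bigr),
\end{equation}
where $C$ is a complex skew-symmetric matrix of any even order and $U$ is any complex matrix of the appropriate size.
Scalar multiples of terms are terms, and the right sides of Okada's formulas are terms.
Some restriction of this kind is needed, because every polynomial is a determinant of affine linear forms \cite{Valiant}.
We denote by $N$ the least number of Pfaffian terms with sum $\Phi$.

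We call $F$ \emph{elementary} if each of its irreducible factors has one of the forms
$$
a+bx_i,\qquad a+bx_ix_j,\qquad ax_i+bx_j.
$$
These correspond to summing over all $K_i$, to the condition $K_j=K_i$ of the Cauchy--Binet formula, and to the condition $K_j=[l]\setminus K_i$ of the Laplace expansion.
The two-variable factors are then the edges of a graph $\Gamma$ on $[n]$.
This graph lies naturally on a surface $\Sigma$, and we put $\beta=\dim H_1(\Sigma;\Ftwo)$.
(See (\ref{eq:beta}) for a combinatorial formula.)
Our main result is the following.

\begin{theorem}
\label{thm:main}
(Theorems~\ref{thm:CB}, \ref{thm:optimal} and \ref{thm:exp} below)
Suppose that $\Phi\ne0$.
\begin{enumerate}
\item[(1)]
If $F$ is elementary, then $N\le2^\beta$ for every $l$.
We have $N=2^\beta$ for $l\ge2^{r+2}$, and already for $l\ge2r$ if $\Gamma$ is connected.
\item[(2)]
If $F$ is not elementary, then $N\ge\rho_r\cdot1.04^{\,l}$, where $\rho_r>0$ depends only on $r$.
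\end{enumerate}
The same holds when all $D_v=O$, provided that $m_v\ge l\,\#H_v$ for all $v$.
\end{theorem}

Thus, for large $l$, the sum is a single Pfaffian term exactly when $F$ is elementary and every component of $\Sigma$ is a sphere or a disc.
Formula (\ref{eq:Okada}) is the case of one edge on a sphere.
It has no analogue, even with a bounded number of Pfaffians, for three or more factors sharing one subset $K$.
The calculation behind Part (1) also gives the sharp bound for perfect matchings.

\begin{theorem}
\label{thm:main2}
(Theorem~\ref{thm:dimer} below)
For every $g\ge1$ there is a cubic graph of genus $g$ whose perfect matching polynomial is not a linear combination of the Pfaffians of fewer than $4^g$ orientations.
\end{theorem}

The upper bound in Theorem~\ref{thm:main} (1) is a form of the results of \cite{Bravyi,Pham,Tesler} adapted to our sums.
To our knowledge, the equality in Part (1), the converse in Part (2) and Theorem~\ref{thm:main2} are new.
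For the lower bounds we use the rank method by which Reardon-Smith \cite{RS} and Wei, Wu, Liu and Liu \cite{WWLL} recently bounded the fermionic Gaussian rank.
We do not determine $N$ for small $l$, nor its exact growth rate in Part (2).
The first of these questions contains an open problem on Gaussian rank (Remark~\ref{rem:small}).

Here is the plan of the paper.
Section~2 translates the problem into the language of pure spinors.
In Section~3 we prove the Cauchy--Binet type formulas, and in Section~4 their optimality.
Section~5 deals with non-elementary weights, and Section~6 with perfect matchings.

\section{Pfaffians and pure spinors}

In this section we recall some facts on pure spinors and use them to describe the number $N$.

\subsection{Basic properties of pure spinors}

Let $\Lambda$ be the complex exterior algebra on generators $\xi_a$, indexed by a totally ordered set with $d$ elements.
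We write $\xi_J$ for the product of the $\xi_a$, $a\in J$, in increasing order.
Let $\VV$ be the $2d$-dimensional space spanned by the left multiplications $\xi_a$ and the left derivatives $\partial_a$.
The anticommutator is a nondegenerate symmetric form on $\VV$, and $\Lambda$ is irreducible under $\VV$.
For $\phi\neq0$ the space $L(\phi)=\{y\in\VV:y\phi=0\}$ is isotropic, and $\phi$ is called \emph{pure} if $\dim L(\phi)=d$.
The pure spinors are exactly the nonzero elements
\begin{equation}
\label{eq:normal}
c\,\eta_1\cdots\eta_s\exp(\omega)\qquad(c\in\Comp,\ \deg\eta_j=1,\ \deg\omega=2);
\end{equation}
see \cite[Chapter~III]{Chevalley}.
The \emph{rank} $\rk\psi$ of $\psi\in\Lambda$ is the least number of pure spinors with sum $\psi$.

\begin{lemma}
\label{lem:pure}
Each of the following maps sends a pure spinor to a pure spinor or to $0$, and so does not increase the rank.
\begin{enumerate}
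\item[(1)] Multiplication by a pure spinor, and any linear substitution of the variables.
\item[(2)] Any $y\in\VV$ with $y^2=0$, for example $\partial_a$.
\item[(3)] The operator $1+c\,\partial_b\partial_a$, and the \emph{translation} $\sum u(J)\xi_J\mapsto\sum u(J\triangle T)\xi_J$ by a subset $T$.
\end{enumerate}
\end{lemma}

\begin{demo}{Proof}
Part (1) follows from (\ref{eq:normal}).
In (2), if $y\phi\ne0$, then
\begin{equation}
\label{eq:Ly}
L(y\phi)\supset\Comp y\oplus\bigl(L(\phi)\cap y^\perp\bigr).
\end{equation}
For (3), note that an invertible operator normalizing $\VV$ preserves purity.
Both $1+c\,\partial_b\partial_a=\exp(c\,\partial_b\partial_a)$ and $\xi_a+\partial_a$ are such operators.
The latter is the translation by $\{a\}$, up to changing the signs of some variables.
\end{demo}

For a skew-symmetric matrix $Y$ we have $\exp\bigl(\sum_{a<b}Y_{ab}\xi_a\xi_b\bigr)=\sum_J\Pf Y(J)\,\xi_J$.
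If $Y_{ab}=1$ for all $a<b$, then every subpfaffian of even order is $1$.
Hence, for a nonempty set $I$ of indices, the two elements
\begin{equation}
\label{eq:evenodd}
\sum_{J\subset I,\ \#J\text{ even}}\xi_J=\exp\Bigl(\sum_{a<b\text{ in }I}\xi_a\xi_b\Bigr),
\qquad
\sum_{J\subset I,\ \#J\text{ odd}}\xi_J=\Bigl(\sum_{a\in I}\xi_a\Bigr)\sum_{J\subset I,\ \#J\text{ even}}\xi_J
\end{equation}
are pure.

\subsection{Pfaffian terms}

We order the rows of $Z$ by putting first the set $R$ of rows of $A_1,\dots,A_n$, and then $[r]\times[l]$ in lexicographic order.
Take one generator for each row, and define a linear functional by $\langle Z,\xi_J\rangle=\Pf Z(J)$.

\begin{lemma}
\label{lem:term}
The Pfaffian terms are exactly the polynomials $\langle Z,\phi\rangle$ with $\phi$ pure or zero.
\end{lemma}

\begin{demo}{Proof}
Let $C$ have even order $t$, and put $\eta_a=\sum_bU_{ab}\xi_b$.
The minor-summation formula \cite[Theorem~1]{IW} states that $\sum_I\det U(J;I)\Pf Z(I)=\Pf\bigl((UZ\,\trans U)(J)\bigr)$ for $\#J$ even, and the left side is $\langle Z,\eta_J\rangle$.
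By \cite[Lemma~4.2]{Stembridge} we have
$$
\Pf(C+Y)=\sum_{\#J\text{ even}}(-1)^{\sum_{a\in J}a-\#J/2}\Pf C([t]\setminus J)\Pf Y(J).
$$
Hence $\Pf(C+UZ\,\trans U)=\langle Z,\phi\rangle$, where
$$
\phi=\sum_{\#J\text{ even}}(-1)^{\sum_{a\in J}a-\#J/2}\Pf C([t]\setminus J)\,\eta_J .
$$
This element arises from $\sum_J\Pf C(J)\xi_J$ by translation by $[t]$, followed by the substitution $\xi_a\mapsto(-1)^a\sqrt{-1}\,\eta_a$.
So it is pure or zero.

Conversely, $\langle Z,\phi\rangle=0$ if $\phi$ is odd.
By (\ref{eq:normal}), an even pure spinor has the form $\prod_j(c_j+\eta_{2j-1}\eta_{2j})$, where some $c_j$ or $\eta_a$ may vanish.
It is obtained from $C=\bigoplus_j\left(\begin{smallmatrix}0&c_j\\-c_j&0\end{smallmatrix}\right)$.
\end{demo}

Write $\xi_{i,K}=\prod_{k\in K}\xi_{i,k}$ and $\xi_{\KK}=\xi_{1,K_1}\cdots\xi_{r,K_r}$, and put
$$
\Psi=\sum_{\KK}w(\KK)\,\xi_{\KK}.
$$
Call $\KK$ \emph{admissible} if $\sum_{i\in H_v}\#K_i\equiv m_v \bmod 2$ for all $v$.
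Let $\Pi$ be the projection that keeps the admissible monomials $\xi_{\KK}$ and kills the others.
An element $\tau\in\{\pm1\}^n$ acts by $\xi_{i,k}\mapsto\tau_v\xi_{i,k}$ for $i\in H_v$.
With $\tau^m=\prod_v\tau_v^{m_v}$, we have
\begin{equation}
\label{eq:Pi}
\Pi=2^{-n}\sum_\tau\tau^m\,\tau .
\end{equation}
Reordering rows gives $\langle Z,\xi_R\xi_{\KK}\rangle=(-1)^\mu\prod_v\Pf Z_v(\KK)$, where $\mu=\sum_{u<v}m_um_v$.
Both sides vanish unless $\KK$ is admissible.
Therefore
\begin{equation}
\label{eq:PhiPsi}
\Phi=(-1)^\mu\langle Z,\xi_R\Psi\rangle=(-1)^\mu\langle Z,\xi_R\,\Pi\Psi\rangle .
\end{equation}

\begin{prop}
\label{prop:N}
The number $N$ is the least number of pure spinors $h_1,\dots,h_N$ in the variables $\xi_{i,k}$ such that
$$
\Pi\Psi=\Pi(h_1+\dots+h_N).
$$
In particular $\rk(\Pi\Psi)\le2^{n-1}N$.
The same is true when all $D_v=O$ and $m_v\ge l\,\#H_v$.
\end{prop}

\begin{demo}{Proof}
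Such an expression gives $\Phi=(-1)^\mu\sum_j\langle Z,\xi_Rh_j\rangle$, a sum of $N$ terms by Lemma~\ref{lem:term}.
Conversely, suppose that $(-1)^\mu\Phi=\sum_j\langle Z,\phi_j\rangle$ with $\phi_j$ pure.
Let $\xi_Rh_j$ be the part of $\phi_j$ divisible by $\xi_R$.
Then $h_j$ is pure or zero by Lemma~\ref{lem:pure} (2).
Each monomial of $\Pf Z(J)$ determines $J$, so the nonzero polynomials among the $\Pf Z(J)$ are linearly independent.
Under either hypothesis, $\langle Z,\xi_R\xi_{\KK}\rangle\neq0$ for every admissible $\KK$.
Comparing coefficients gives $\Pi\Psi=\Pi\sum_jh_j$.
Finally, each $h_j$ is even or odd, so $\tau h_j$ and $(-\tau)h_j$ are proportional.
The bound on the rank now follows from (\ref{eq:Pi}).
\end{demo}

All lower bounds in Theorem~\ref{thm:main} will be derived from this description, which proves its last sentence at the same time.

\section{Cauchy--Binet type formulas for graphs}

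In this section we assume that $F$ is elementary and evaluate $\Phi$.

Since $F$ has degree one in each variable, its irreducible factors divide the slots into pairs and singletons.
We call the pairs \emph{edges} and the singletons \emph{leaves}.
Let $E$ be the set of edges, written $\{i,j\}$ with $i<j$, and put $e=\#E$.
The graph $\Gamma$ has vertex set $[n]$, and $\{i,j\}$ joins the vertices whose intervals contain $i$ and $j$.
An edge is \emph{straight} if $\ep_i\ne\ep_j$, and \emph{twisted} otherwise.

Give each slot $i$ two \emph{corners} $i^-$ and $i^+$, and join the corners by arcs as follows.
\begin{itemize}
\item If $i'$ is the cyclic successor of $i$ in $H_v$, a \emph{vertex arc} joins $i^+$ to $i'^-$.
\item If $\{i,j\}$ is straight, two \emph{edge arcs} join $i^\pm$ to $j^\mp$. If it is twisted, they join $i^\pm$ to $j^\pm$.
\end{itemize}
The arcs form disjoint paths and cycles.
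Let $c$ be the number of cycles, $q$ the number of components of $\Gamma$, and $q_0$ the number of components without leaves.
We put
\begin{equation}
\label{eq:beta}
\beta=e-n-c+q+q_0 .
\end{equation}
To obtain the surface $\Sigma$, take a disc for each vertex and attach a band for each edge, with a half twist if the edge is twisted.
Then cap off the $c$ boundary circles that carry no leaf.
The Euler characteristic is $n-e+c$, so $\beta=\dim H_1(\Sigma;\Ftwo)$.

Let $\Omega$ be the set of families $\sigma=(\sigma_{ij})_{\{i,j\}\in E}$ with $\sigma_{ij}=\pm1$ on straight edges and $\sigma_{ij}=\pm\sqrt{-1}$ on twisted edges.
Fix a spanning forest of $\Gamma$.
Let $\Omega_0$ consist of those $\sigma$ that take the value $-1$ or $-\sqrt{-1}$ on every edge of the forest.
Put
$$
\PP=\Bigl\{p\in\{0,1\}^r: p_i=p_j\text{ for }\{i,j\}\in E,\ \sum_{i\in H_v}p_i\equiv m_v\bmod 2\text{ for }v\in[n]\Bigr\}.
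$$
Let $\theta_1,\dots,\theta_r$ be new anticommuting variables and write $\theta^p=\theta_1^{p_1}\cdots\theta_r^{p_r}$.
We define $\sgn(p)$ for $p\in\PP$, and then $\Delta_\sigma$ for $\sigma\in\Omega$, by
\begin{gather*}
\theta^p=\sgn(p)\prod_{\{i,j\}\in E}(\theta_i\theta_j)^{p_i}\prod_{i\text{ leaf}}\theta_i^{p_i},
\\
\Delta_\sigma=\sum_{p\in\PP}\sgn(p)\prod_{\{i,j\}\in E}\sigma_{ij}^{-p_i}\prod_{i\text{ leaf}}\theta_i^{p_i}.
\end{gather*}
Products over leaves are taken in increasing order.
If there are no leaves, then $\Delta_\sigma$ is a number, and $\sgn(p)$ is $-1$ to the number of crossings among the edges with $p_i=1$.

\begin{theorem}
\label{thm:CB}
\begin{enumerate}
\item[(1)]
For every $l$, the sum $\Phi$ is a sum of at most $2^\beta$ Pfaffian terms.
\item[(2)]
Suppose that $F=\prod_{\{i,j\}\in E}(1+x_ix_j)$, that all $D_v=O$, and that $\PP\ne\emptyset$.
Put $A=A_1\oplus\dots\oplus A_n$, and extend each $S_i$ by zero rows to a matrix with rows indexed by $R$.
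Then
\begin{equation}
\label{eq:CB}
\Phi=\sum_{\sigma\in\Omega_0}c_\sigma\Pf\Bigl(A-\sum_{\{i,j\}\in E}\sigma_{ij}\bigl(S_i\trans S_j-S_j\trans S_i\bigr)\Bigr),
\end{equation}
where $c_\sigma=(-1)^\mu2^{n-q-e}\Delta_\sigma$.
Exactly $2^\beta$ of the $c_\sigma$ are nonzero, and these have absolute value $2^{-\beta/2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $n=r=2$ there is one term in (\ref{eq:CB}).
If the edge is straight, then $c_\sigma=1$ and we get the signed formula of \cite[Theorem~3.2]{Okada}.
If it is twisted, we get (\ref{eq:Okada}) after extracting $\sqrt{-1}$ from the last $m_2$ rows and columns.
For $n=1$, $m_1$ even, and the straight edges $\{1,3\}$ and $\{2,4\}$, the surface is a torus and $c_\sigma=(1+\sigma_{13}+\sigma_{24}-\sigma_{13}\sigma_{24})/4$.
\end{remark}

The main point is to count the nonzero $\Delta_\sigma$.
We use the Hermitian inner product for which the $\theta^p$ are orthonormal.

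\begin{lemma}
\label{lem:count}
Suppose that $\PP\neq\emptyset$.
Then exactly $2^{\beta+n-q}$ of the elements $\Delta_\sigma$, $\sigma\in\Omega$, are nonzero.
Each of these is pure and satisfies $\|\Delta_\sigma\|^2=2^{r-n-e+c}$.
\end{lemma}

\begin{demo}{Proof}
Let $\Theta$ be the sum of $\theta^p$ over all $p\in\{0,1\}^r$ that satisfy the $n$ parity conditions in the definition of $\PP$.
It is a product of $n$ elements of the form (\ref{eq:evenodd}), so it is pure.
We obtain $\Delta_\sigma$ by applying $\prod_E(1+\sigma_{ij}^{-1}\partial_j\partial_i)$ to $\Theta$ and setting the variables of the edges to $0$.
Hence $\Delta_\sigma$ is pure or zero.

Put $Y_\sigma=\prod_E(1+\sigma_{ij}\theta_i\theta_j)$.
The vectors $2^{-e/2}Y_\sigma\theta_J$, where $J$ runs over the sets of leaves, are orthonormal.
Let $P_\sigma$ be the orthogonal projection onto their span, and $P$ the one onto $\Comp\Theta$.
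The coefficients of $\Delta_\sigma$ are the inner products of $\Theta$ with the $Y_\sigma\theta_J$, and $\|\Theta\|^2=2^{r-n}$.
Therefore
\begin{equation}
\label{eq:norm}
\|\Delta_\sigma\|^2=2^e\|P_\sigma\Theta\|^2=2^{e+r-n}\tr(P_\sigma P).
\end{equation}

We compute the trace with the Majorana operators $\gamma(i^-)=\theta_i+\partial_i$ and $\gamma(i^+)=\sqrt{-1}(\theta_i-\partial_i)$.
These are anticommuting Hermitian involutions, and every nonempty product of distinct ones has trace $0$.
If $p'$ is obtained from $p$ by changing $p_i$, then
$$
\gamma(i^-)\theta^p=(-1)^{p_1+\dots+p_{i-1}}\theta^{p'},\qquad
\gamma(i^+)\theta^p=\sqrt{-1}\,(-1)^{p_1+\dots+p_i}\theta^{p'} .
$$
Let $i\in H_v$ have cyclic successor $i'$.
Then $\gamma(i^+)\Theta$ and $\gamma(i'^-)\Theta$ are both multiples of $\sum_{p'}(-1)^{p'_1+\dots+p'_i}\theta^{p'}$, where $p'$ violates only the $v$th parity condition.
(If $i$ is the last element of $H_v$, the sign in this sum is constant.)
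Next, for an edge $\{i,j\}$ and $s=\sigma_{ij}$, we have
$$
(\theta_i\pm\partial_i)(1+s\theta_i\theta_j)=\pm s(\theta_j\pm s^{-1}\theta_i),\qquad
(\theta_j\pm\partial_j)(1+s\theta_i\theta_j)=\theta_j\mp s\theta_i .
$$
Here $s^{-1}=s$ if the edge is straight, and $s^{-1}=-s$ if it is twisted.
So the operators at the two ends of an edge arc send $Y_\sigma$ to proportional vectors.

It follows that for each arc $a$, with ends $\alpha$ and $\alpha'$, we can choose the sign in the involution $T_a=\pm\sqrt{-1}\,\gamma(\alpha)\gamma(\alpha')$ so that $T_a$ fixes $\Theta$ (for a vertex arc) or all $Y_\sigma\theta_J$ (for an edge arc).
Arcs of the same kind are disjoint, so their involutions commute.
Comparing traces, we see that
$$
P=\prod_{\text{vertex arcs}}\frac{1+T_a}{2},\qquad P_\sigma=\prod_{\text{edge arcs}}\frac{1+T_a}{2}.
$$
Expand $P_\sigma P$.
A set of arcs contributes to the trace only if it covers each corner an even number of times, that is, only if it is a union of cycles.
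On one cycle, the product of the edge involutions and the product of the vertex involutions are proportional involutions, so they differ by a sign.
Thus $\tr(P_\sigma P)=2^{-2e}\prod_{\text{cycles}}(1\pm1)$.
By (\ref{eq:norm}), $\|\Delta_\sigma\|^2$ is $0$ or $2^{r-n-e+c}$.

Finally, $\PP$ is defined by $n$ equations in $r-e$ unknowns over $\Ftwo$.
The left sides of a set of these equations add up to zero exactly when the corresponding vertices form a union of components without leaves.
Hence $\#\PP=2^{r-e-n+q_0}$.
Orthogonality of characters gives
$$
\sum_{\sigma\in\Omega}\|\Delta_\sigma\|^2=2^e\,\#\PP=2^{r-n+q_0}.
$$
So the number of nonzero $\Delta_\sigma$ is $2^{e-c+q_0}=2^{\beta+n-q}$.
\end{demo}

\begin{demo}{Proof of Theorem~\ref{thm:CB}}
First we normalize the weight.
For each factor $ax_i+bx_j$, translate $\Psi$ by $\{j\}\times[l]$.
This replaces $K_j$ by its complement, and shifts by $l$ the parity prescribed at the vertex of $j$.
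Since $\binom{l-k}{2}=\binom l2+\binom k2-k(l-1)$, the sign in (\ref{eq:weight}) is preserved up to a constant and a rescaling of variables.
Rescaling also removes the coefficients of the factors of $F$.
If $i$ is a leaf with $\ep_i=1$, the substitution $\xi_{i,k}\mapsto\xi_{i,l+1-k}$ removes the sign $(-1)^{\binom{\#K_i}{2}}$.
These operations are invertible, so by Lemma~\ref{lem:pure} and Proposition~\ref{prop:N} they do not change $N$.
Hence we may assume that
$$
F=\prod_{\{i,j\}\in E}(1+x_ix_j)\prod_{i\text{ leaf}}(1+x_i),\qquad \ep_i=0\text{ for all leaves }i .
$$
We may also assume that $\PP\ne\emptyset$, since otherwise $\Pi\Psi=0$.

For an edge $\{i,j\}$ and $t\in\{0,1\}$, put
$$
\omega_{ij}=\sum_{k=1}^l\xi_{i,k}\xi_{j,k},\qquad
\zeta_{ij}^{(t)}=\sum_{\#K\equiv t\bmod 2}(-1)^{(\ep_i+\ep_j)\binom{\#K}{2}}\xi_{i,K}\xi_{j,K}.
$$
We have $\exp(s\omega_{ij})=\sum_Ks^{\#K}(-1)^{\binom{\#K}{2}}\xi_{i,K}\xi_{j,K}$.
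For both allowed values $s$ of $\sigma_{ij}$, this equals $\zeta^{(0)}_{ij}+s\,\zeta^{(1)}_{ij}$.
Hence
\begin{equation}
\label{eq:fourier}
\zeta_{ij}^{(t)}=\frac12\sum_s s^{-t}\exp(s\omega_{ij}).
\end{equation}
For a leaf $i$, put $\eta_i=\sum_k\xi_{i,k}$ and $u_i=\exp\bigl(\sum_{k<k'}\xi_{i,k}\xi_{i,k'}\bigr)$.
The sign needed to reorder the factors $\xi_{i,K_i}$ depends only on the parities of the $\#K_i$.
So (\ref{eq:evenodd}) gives
$$
\Pi\Psi=\sum_{p\in\PP}\sgn(p)\prod_{\{i,j\}\in E}\zeta_{ij}^{(p_i)}\prod_{i\text{ leaf}}\eta_i^{p_i}u_i .
$$
Substituting (\ref{eq:fourier}), we obtain
\begin{equation}
\label{eq:decomp}
\Pi\Psi=\sum_{\sigma\in\Omega}\phi_\sigma,\qquad
\phi_\sigma=2^{-e}\Delta_\sigma(\eta)\prod_{i\text{ leaf}}u_i\prod_{\{i,j\}\in E}\exp(\sigma_{ij}\omega_{ij}),
\end{equation}
where $\Delta_\sigma(\eta)$ is the result of replacing each $\theta_i$ by $\eta_i$.
By Lemma~\ref{lem:count}, exactly $2^{\beta+n-q}$ of the $\phi_\sigma$ are nonzero, and they are pure.

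Let $\tau\in\{\pm1\}^n$ act on $\Omega$ by multiplying $\sigma_{ij}$ by $\tau_u\tau_v$, where $i\in H_u$ and $j\in H_v$.
Every orbit has $2^{n-q}$ elements and meets $\Omega_0$ once.
Since $\prod_v\prod_{i\in H_v}\tau_v^{p_i}=\tau^m$ for $p\in\PP$, we have
\begin{equation}
\label{eq:gauge}
\tau\phi_\sigma=\tau^m\phi_{\tau\sigma}.
\end{equation}
Thus the nonzero $\phi_\sigma$ form $2^\beta$ orbits, and $\Pi\phi_\sigma$ is constant on each orbit.
Applying $\Pi$ to (\ref{eq:decomp}) gives
\begin{equation}
\label{eq:orbits}
\Pi\Psi=2^{n-q}\sum_{\sigma\in\Omega_0}\Pi\phi_\sigma .
\end{equation}
Part (1) now follows from Proposition~\ref{prop:N}.

In the situation of (2), no normalization is needed, and $\#R$ is even because $\PP\neq\emptyset$.
Put $S=(S_1\ \cdots\ S_r)$.
Okada's Pfaffian minor-summation formula \cite[Theorem~3.4]{Okada} states that, for every skew-symmetric matrix $B$,
$$
\sum_I\Pf B(I)\Pf\begin{pmatrix}A&S(R;I)\\-\trans S(R;I)&O\end{pmatrix}=\Pf(A-SB\trans S).
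$$
Define $B$ by $\sum_{a<b}B_{ab}\xi_a\xi_b=\sum_E\sigma_{ij}\omega_{ij}$.
Then the left side is $\langle Z,\xi_R\prod_E\exp(\sigma_{ij}\omega_{ij})\rangle$, and (\ref{eq:CB}) follows from (\ref{eq:PhiPsi}) and (\ref{eq:orbits}).
Since $r=2e$ and $q_0=q$, Lemma~\ref{lem:count} gives $|c_\sigma|^2=2^{n-2q-e+c}=2^{-\beta}$ whenever $c_\sigma\ne0$.
\end{demo}

\section{Optimality of the number of Pfaffians}

In this section we show that Theorem~\ref{thm:CB} cannot be improved for large $l$.

\begin{theorem}
\label{thm:optimal}
Suppose that $F$ is elementary and $\Phi\ne0$.
\begin{enumerate}
\item[(1)]
If $\Gamma$ is connected, then $N\ge2^\beta\bigl(1-2e\,(16/25)^l\bigr)$ for every $l$.
In particular $N=2^\beta$ for $l\ge2r$.
\item[(2)]
For any $\Gamma$, we have $N=2^\beta$ for $l\ge2^{r+2}$.
\end{enumerate}
\end{theorem}

We need two lemmas on the rank.
Put
$$
\Xi_k=\prod_{j=1}^k\bigl(1+\xi_{4j-3}\xi_{4j-2}\xi_{4j-1}\xi_{4j}\bigr),\qquad
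\pi_b=5^{-b}\sum_{0<j<b/2}\binom bj4^{b-j}.
$$
The omitted term $j=0$ and the omitted terms $j\ge b/2$ each contribute at most $(4/5)^b$, so $\pi_b\ge1-2(4/5)^b$.
The method of the next lemma is that of \cite{RS,WWLL}, and Part (1) is the bound of \cite{WWLL}.

\begin{lemma}
\label{lem:flat}
\begin{enumerate}
\item[(1)]
We have $\rk\Xi_k\ge(343/243)^k\ge1.41^k$.
\item[(2)]
Fix $k$ disjoint blocks of $b$ indices each, and let $\mathcal C$ be a family of unions of blocks.
For $X\in\mathcal C$, let $\phi_X$ be a pure spinor in the variables outside the blocks.
Then $\psi=\sum_{X\in\mathcal C}\xi_X\phi_X$ satisfies $\rk\psi\ge\pi_b^{\,k}\,\#\mathcal C$.
\end{enumerate}
\end{lemma}

\begin{demo}{Proof}
Let $W_j(\psi)$ be the span of the vectors obtained by applying at most $j$ elements of $\VV$ to $\psi$.
For $0<t<1$, put
$$
\HH(\psi)=(1-t)\sum_{j\ge0}t^j\dim W_j(\psi).
$$
Since $W_j(\psi+\psi')\subset W_j(\psi)+W_j(\psi')$, the function $\HH$ is subadditive.
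Let $\phi$ be pure, and let $y_1,\dots,y_d$ span a complement of $L(\phi)$ in $\VV$.
The anticommutation relations show that $W_j(\phi)$ is spanned by the $y_{i_1}\cdots y_{i_s}\phi$ with $i_1<\dots<i_s$ and $s\le j$.
These $2^d$ vectors span $\Lambda$ by irreducibility, so they are independent.
Hence $\HH(\phi)=(1+t)^d$, and
\begin{equation}
\label{eq:flat}
\rk\psi\ge\HH(\psi)/(1+t)^d .
\end{equation}

(1)
The space $W_1(\Xi_1)$ is spanned by $\Xi_1$ and the eight odd monomials, and $W_2(\Xi_1)$ is the whole algebra.
So $\HH(\Xi_1)=1+8t+7t^2$.
The filtration $W_j(\Xi_k)$ is the tensor product of $k$ such filtrations, so $\HH(\Xi_k)=(1+8t+7t^2)^k$.
Take $t=2/7$ in (\ref{eq:flat}).

(2)
Let $X\in\mathcal C$, and let $T$ be a subset of the union of the blocks that meets every block in more than $0$ and fewer than $b/2$ elements.
Apply to $\psi$ the product of the $\partial_a$, $a\in T\cap X$, and the $\xi_a$, $a\in T\setminus X$.
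This kills the summand of every $X'\ne X$, because $T$ meets a block on which $X$ and $X'$ differ.
The result is $\pm\xi_{X\triangle T}\phi_X$.
Hence $W_j(\psi)$ contains $\xi_{X\triangle T}W_{j-\#T}(\phi_X)$, where the last space is formed in the variables outside the blocks.
The set $X\triangle T$ determines $X$ by majority in each block, so these subspaces form a direct sum.
Therefore
$$
\HH(\psi)\ge\#\mathcal C\,\Bigl(\sum_{0<j<b/2}\binom bjt^j\Bigr)^k(1+t)^{d-bk}.
$$
Take $t=1/4$ in (\ref{eq:flat}).
\end{demo}

For pure spinors we put $\delta(\phi,\phi')=d-\dim\bigl(L(\phi)\cap L(\phi')\bigr)$.
This distance satisfies the triangle inequality.

\begin{lemma}
\label{lem:near}
If a pure spinor $\phi$ is a linear combination of pure spinors $h_1,\dots,h_s$, then $\delta(\phi,h_j)<2s$ for some $j$.
\end{lemma}

\begin{demo}{Proof}
We use induction on $s$.
We may assume that $L(h_s)\neq L(\phi)$, which forces $s>1$.
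Choose $y\in L(h_s)\setminus L(\phi)$.
Then $y\phi$ is pure, and is a linear combination of the nonzero $yh_j$ with $j<s$.
So $\delta(y\phi,yh_j)<2s-2$ for one of these $j$.
By (\ref{eq:Ly}), both $\delta(\phi,y\phi)$ and $\delta(h_j,yh_j)$ are at most $1$.
\end{demo}

\begin{demo}{Proof of Theorem~\ref{thm:optimal}}
We use the normalization and the decomposition (\ref{eq:decomp}).
Note that $\beta+n-q\le e$, by Lemma~\ref{lem:count} and $\#\Omega=2^e$.

(1)
For each edge $\{i,j\}$, choose one of the two values $s$ of $\sigma_{ij}$, and apply the operator
$$
\prod_{k=1}^l\Bigl(1+\frac1{2s}\partial_{j,k}\partial_{i,k}\Bigr)\bigl(1-s\,\xi_{i,k}\xi_{j,k}\bigr).
$$
It does not increase the rank.
It sends $\exp(s\omega_{ij})$ to $1$, and $\exp(-s\omega_{ij})$ to $(-2s)^l\prod_k\xi_{i,k}\xi_{j,k}$.
Thus $\Pi\Psi$ takes the form in Lemma~\ref{lem:flat} (2), with $e$ blocks of size $2l$ and $\#\mathcal C=2^{\beta+n-1}$.
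By Proposition~\ref{prop:N},
$$
N\ge2^{1-n}\rk(\Pi\Psi)\ge2^\beta\pi_{2l}^{\,e}\ge2^\beta\bigl(1-2e\,(16/25)^l\bigr).
$$
If $e=0$, this gives $N\ge2^\beta$.
If $e\geq1$ and $l\ge2r\ge4e$, then $2^\beta\cdot2e\,(16/25)^l\le\bigl(4\,(16/25)^4\bigr)^e<1$, so $N>2^\beta-1$.

(2)
First we show that $\delta(\phi_\sigma,\phi_{\sigma'})\ge2l$ for nonzero summands with $\sigma\ne\sigma'$.
Let $\sigma_{ij}=s$ and $\sigma'_{ij}=-s$.
The space $L(\phi_\sigma)$ contains the span $W$ of the $2l$ operators $\partial_{i,k}-s\xi_{j,k}$ and $\partial_{j,k}+s\xi_{i,k}$.
The space $L(\phi_{\sigma'})$ contains the analogous span $W'$, and the form pairs $W$ and $W'$ nondegenerately.
Since $L(\phi_{\sigma'})$ is isotropic, it meets $W$ trivially, which proves the claim.

Choose $h_1,\dots,h_N$ as in Proposition~\ref{prop:N}.
By (\ref{eq:Pi}) and (\ref{eq:decomp}), each nonzero $\phi_\sigma$ is a linear combination of the other $\phi_{\sigma'}$ and the $\tau h_j$.
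Since $N\le2^\beta$ and $e+q\le r$, the number of these spinors is at most $2^e+2^{n+\beta}\le2^{r+1}$.
By Lemma~\ref{lem:near}, one of them is at distance less than $2^{r+2}\le l$ from $\phi_\sigma$.
It must be some $\tau h_j$, and then $\delta(\phi_{\tau\sigma},h_j)<l$ by (\ref{eq:gauge}).
So each of the $2^\beta$ orbits has a member at distance less than $l$ from some $h_j$.
By the triangle inequality, different orbits need different $h_j$.
Hence $N\ge2^\beta$.
\end{demo}

\begin{remark}
\label{rem:small}
Some lower bound on $l$ is necessary.
Take $l=n=1$, $m_1$ even, and the straight edges $\{4j-3,4j-1\}$, $\{4j-2,4j\}$ for $j\in[k]$, all with factors $1+x_ix_{i+2}$.
Then $2^\beta=4^k$, and $\Psi$ is a product of $k$ copies of $(1+\xi_1\xi_3)(1+\xi_2\xi_4)+2\xi_1\xi_2\xi_3\xi_4$.
Dividing by the first summand and rescaling, we see that $N=\rk\Xi_k\le2^k$.
Whether $\rk\Xi_k=2^k$ for all $k$ is open \cite{CS,RS,WWLL}, and we do not settle it.
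\end{remark}

\section{Sums with non-elementary weights}

In this section we prove that there is no other formula with a bounded number of terms.
For products of determinants, related hardness results were proved by Ohsaka and Matsuoka \cite{OM}.
Wei et al.\ \cite{WWLL} show that powers of a non-pure spinor of fixed parity have exponential rank.
This does not apply directly to $\Psi$, because $F$ may mix parities and because the variables are ordered by slots rather than by columns.
For example, $\xi_1+\xi_2+\xi_3$ is pure, while $F=x_1+x_2+x_3$ is not elementary.

\begin{theorem}
\label{thm:exp}
If $F$ is not elementary and $\Phi\ne0$, then $N\ge\rho_r\cdot1.04^{\,l}$ for a constant $\rho_r>0$ depending only on $r$.
\end{theorem}

For any function $w$ of a tuple of subsets of $[l]$, we write $\rk w=\rk\sum_{\KK}w(\KK)\xi_{\KK}$.
Let $w_{F,l}$ be the weight (\ref{eq:weight}) with $\ep=0$.

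\begin{lemma}
\label{lem:ops}
Let $w$ be a function of $r$ subsets.
\begin{enumerate}
\item[(1)]
Multiplying $w$ by a function of the numbers $\#K_i\bmod4$ multiplies $\rk w$ by at most $4^r$.
\item[(2)]
The same holds for the \emph{contraction} of slots $i$ and $j$, that is, for putting $K_i=K_j=K$ and summing over $K$.
\item[(3)]
If $w'$ is a function of other subsets, then $\rk(ww')\le\rk w\cdot\rk w'$.
\end{enumerate}
\end{lemma}

\begin{demo}{Proof}
A function on $(\mathbb Z/4\mathbb Z)^r$ is a linear combination of $4^r$ characters, and each character acts by rescaling the variables.
This proves (1).
For (2), apply $\prod_k(1+\partial_{j,k}\partial_{i,k})$ and set the variables of the two slots to $0$.
This performs the contraction up to a sign depending only on the cardinalities mod $4$, which we can cancel beforehand by (1).
Part (3) follows from Lemma~\ref{lem:pure} (1).
\end{demo}

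The next lemma reduces the problem to two or three variables.
Reductions of this kind are standard in dichotomy theorems for counting problems; see for example \cite{Backens}.

\begin{lemma}
\label{lem:special}
If $F$ is not elementary, then we can substitute numbers for some of its variables so as to obtain one of the following polynomials:
\begin{enumerate}
\item[(A)] $a+bx+cy+dxy$, where $ad\ne bc$ and at most one of $a,b,c,d$ is $0$;
\item[(B)] a sum of two nonzero monomials in three variables, with each variable occurring in exactly one of them.
\end{enumerate}
\end{lemma}

\begin{demo}{Proof}
Let $F_0$ be an irreducible factor that has none of the three allowed forms.
It involves at least two variables, and the other factors do not involve its variables.
For two variables $x,y$ of $F_0$, write $F_0=a+bx+cy+dxy$, where $a,b,c,d$ are polynomials in the remaining variables.
If $ad=bc$, then $F_0$ is the product of a factor linear in $x$ and a factor linear in $y$, over the field of rational functions in the remaining variables.
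By Gauss's lemma this contradicts irreducibility, so $ad\neq bc$.

If for some pair $x,y$ at most one of $a,b,c,d$ vanishes, a generic substitution gives (A).
Otherwise, for every pair we have $b=c=0$ or $a=d=0$.
Then the exponent of one variable in a monomial of $F_0$ determines all the other exponents.
So $F_0$ is a sum of two monomials, and each of its variables occurs in exactly one of them.
By the choice of $F_0$ there are at least three variables, and a generic substitution gives (B).
\end{demo}

\begin{demo}{Proof of Theorem~\ref{thm:exp}}
We write $X\lesssim Y$ if $X$ is at most $Y$ times a constant depending only on $r$.
We may assume that $l>n$.

First we show that
\begin{equation}
\label{eq:step1}
\rk w_{F,l-n}\lesssim N .
\end{equation}
By Proposition~\ref{prop:N} and Lemma~\ref{lem:ops} (1), the admissible part of $w_{F,l}$ has rank $\lesssim N$.
Define the \emph{type} of $\KK$ to be $\bigl(\sum_{i\in H_v}\#K_i\bigr)_v\in\Ftwo^n$.
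It is the sum of the types of the single columns.
Let $t_0$ be the type of one column of nonzero weight, and let $W$ be the span of the differences of all such types.
A tuple of nonzero weight with $l'$ columns has its type in $l't_0+W$.
As $\dim W\le n$, every element of $nt_0+W$ is the type of such a tuple with $n$ columns.
Since $\Phi\ne0$, the vector $m=(m_v)$ lies in $lt_0+W$.
So, for each type $m'$ occurring in $w_{F,l-n}$, we can fill the last $n$ columns with nonzero weight and type $m-m'$.
Extract the coefficient of this filling, by taking derivatives and setting variables to $0$.
Up to a nonzero scalar and a rescaling, this turns the admissible part of $w_{F,l}$ into the part of $w_{F,l-n}$ of type $m'$.
Summing over the at most $2^n$ types $m'$ gives (\ref{eq:step1}).

Substituting a number $a$ for $x_i$ amounts to multiplying by the function $K\mapsto a^{\#K}$ of a new slot and contracting it with slot $i$.
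That function has rank at most $2$ by (\ref{eq:evenodd}).
By Lemmas~\ref{lem:ops} and \ref{lem:special}, it remains to prove that $1.04^{\,l}\lesssim\rk w_{F,l}$ when $F$ has the form (A) or (B).

In case (B), translation and rescaling reduce $F$ to $1+x_1x_2x_3$.
Put $k=\lfloor l/2\rfloor$.
Let $u$ be the indicator function of the unions of the pairs $\{2j-1,2j\}$, $j\in[k]$.
It has rank one, since $\sum_Ku(K)\xi_K=\prod_j(1+\xi_{2j-1}\xi_{2j})$.
Contracting the third slot with $u$ gives
$$
\prod_{j=1}^k\bigl(1+\xi_{1,2j-1}\xi_{1,2j}\xi_{2,2j-1}\xi_{2,2j}\bigr),
$$
which is a copy of $\Xi_k$.
By Lemma~\ref{lem:flat} (1), we have $1.41^{l/2}\lesssim\rk w_{F,l}$.

In case (A), take two copies of $w_{F,l}$, multiply one of them by $t^{\#K_2}$, and contract their second slots.
The result is $w_{F',l}$, where $F'=a'+b'x+b'y+d'xy$ and
$$
a'=a^2+tc^2,\qquad b'=ab+tcd,\qquad d'=b^2+td^2 .
$$
We have $a'd'-b'^2=t(ad-bc)^2$ and
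$$
a'd'+b'^2=2a^2b^2+(ad+bc)^2t+2c^2d^2t^2 .
$$
At least two of the three coefficients on the right are nonzero, so this polynomial has a root $t\ne0$.
For this $t$ we get $a'd'=-b'^2\ne0$.
After rescaling, $F'$ becomes $1+x+y-xy$, whose weight is $(-1)^{\#(K_1\cap K_2)}$.

Now put $k=\lfloor l/4\rfloor$, and keep only the first $4k$ columns by setting the other variables to $0$.
Let $u$ be the indicator function of the sets that meet every block $\{4j-3,\dots,4j\}$ in an even number of elements.
It has rank one by (\ref{eq:evenodd}).
The sum $\sum_{K_2}u(K_2)(-1)^{\#(K_1\cap K_2)}$ is $8^k$ if $K_1$ is a union of blocks, and $0$ otherwise.
So the contraction with $u$ gives $8^k\Xi_k$, and $1.41^{l/4}\lesssim(\rk w_{F,l})^2$.
Since $1.04^8<1.41$, the theorem follows.
\end{demo}

\begin{remark}
The direct analogue of (\ref{eq:Okada}) with $r$ factors has $n=r$, $F=1+x_1\cdots x_r$, and all $m_v$ of the same parity.
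Then $\Pi\Psi$ is a sum of $2^{l-1}$ monomials.
Apply Lemma~\ref{lem:flat} (2) with the columns as blocks, and then Proposition~\ref{prop:N}.
This gives
$$
2^{-r}(2\pi_r)^l\le N\le2^{l-1}.
$$
Since $\pi_r\to1$, the growth rate of $N$ tends to that of the defining sum as $r\to\infty$.
\end{remark}

\section{Pfaffian numbers of graphs on surfaces}

In this section we apply Lemma~\ref{lem:count} to perfect matchings.
An orientation $\mathcal O$ of a graph $G$ defines a weighted skew-symmetric adjacency matrix.
Each perfect matching $M$ appears in its Pfaffian with a sign $s_{\mathcal O}(M)$.
The \emph{Pfaffian number} of $G$ is the least $k$ such that the constant function $1$ on perfect matchings is a linear combination of $k$ functions $s_{\mathcal O}$.
By \cite{GL,Tesler}, it is at most $4^g$ if $G$ embeds in the closed orientable surface of genus $g$.

\begin{theorem}
\label{thm:dimer}
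For every $g\ge1$ there is a cubic graph of genus $g$ with Pfaffian number $4^g$.
\end{theorem}

The graph is obtained by Fisher's construction, which replaces each vertex of a cubic graph by a triangle.
As in \cite{LM}, the proof ends with a Fourier argument.
The following lemma allows us to apply that argument to arbitrary orientations.

\begin{lemma}
\label{lem:ramsey}
For all $g,k\ge1$ there is a loopless cubic graph $\Gamma$ on the closed orientable surface of genus $g$ with the following property.
For every colouring of its vertices with $2^k$ colours, there is a connected subgraph $\Gamma'$ such that:
\begin{enumerate}
\item[(1)] every vertex of $\Gamma'$ has degree $2$ or $3$, and those of degree $3$ all have the same colour;
\item[(2)] the complement of $\Gamma'$ in the surface is a disc.
\end{enumerate}
\end{lemma}

\begin{demo}{Proof}
In a rectangle draw the square grid with rows $0,\dots,4g$ and columns $0,\dots,4g2^k+1$.
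For $j\in[g]$, attach to the right side of the rectangle a band joining rows $4j-3$ and $4j-1$, and a band joining rows $4j-2$ and $4j$.
Draw one edge through each band, joining the right ends of the two rows.
With all bands untwisted there is one boundary circle, and capping it gives the surface of genus $g$.
Split each vertex of degree $4$ into two adjacent vertices of degree $3$, and suppress the vertices of degree $2$.
This gives $\Gamma$.

Given a colouring, choose interior columns $c_1<\dots<c_{4g}$ whose vertices in row $0$ have the same colour.
Take the part of row $0$ from $c_1$ to $c_{4g}$.
For each $j$, add the path that goes up column $c_j$ to row $4g+1-j$, and then along that row to its right end.
These $4g$ paths are disjoint, so we get a tree whose vertices of degree $3$ all lie in row $0$ and in the chosen columns.
Let $\Gamma'$ be this tree together with the $2g$ edges in the bands.
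The rectangle with its bands is a regular neighbourhood of $\Gamma'$, which proves (2).
\end{demo}

\begin{demo}{Proof of Theorem~\ref{thm:dimer}}
Take $\Gamma$ from Lemma~\ref{lem:ramsey} with $k=4^g-1$.
We regard it as a graph of Section~3.
The slots are the half-edges, $H_v=\{3v-2,3v-1,3v\}$ is numbered counterclockwise, all edges are straight, and all $m_v$ are $0$.
Then $\PP$ is the cycle space of $\Gamma$ over $\Ftwo$.

Let $G$ be the graph on the set of slots whose edges are those of $\Gamma$ together with a triangle on each $H_v$.
It is cubic and lies on the same surface.
Its perfect matchings $M_p$ are indexed by $p\in\PP$.
The matching $M_p$ consists of the edges of $\Gamma$ with $p_i=0$ and, for each vertex $v$ on $p$, the side of the triangle that joins the two slots with $p_i=1$.

We claim that for every orientation $\mathcal O$ there are a character $\lambda$ of $\PP$, signs $\kappa_v$, and a sign $\kappa$ such that
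\begin{equation}
\label{eq:sign}
s_{\mathcal O}(M_p)=\kappa\,\sgn(p)\,\lambda(p)\prod_{v\text{ on }p}\kappa_v\qquad(p\in\PP).
\end{equation}
Indeed, $s_{\mathcal O}(M)$ is $-1$ to the number of crossings of $M$, times one sign for each edge of $M$.
The crossings between two edges $\{i,j\}$ and $\{i',j'\}$ of $\Gamma$ contribute $\prod(-1)^{(1-p_i)(1-p_{i'})}$.
This is $\pm\sgn(p)$ times a character.
A side of a triangle in $M$ crosses exactly one edge of $M$ if it is $\{3v-2,3v\}$, and none otherwise.
So these crossings can be absorbed into the signs of the sides.
The signs of the edges of $\Gamma$ contribute a character, up to a constant sign.
Finally, let the triangle on $H_v=\{i,j,h\}$ have signs $a_{ij},a_{ih},a_{jh}$, and let $\kappa_v$ be their product.
If $v$ is on $p$, the side used by $M_p$ has sign $\kappa_v\,a_{jh}^{p_i}a_{ih}^{p_j}a_{ij}^{p_h}$.
This proves (\ref{eq:sign}).

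Suppose that $1$ is a linear combination of the sign functions of $k$ orientations.
Colour each vertex $v$ of $\Gamma$ by its $k$ signs $\kappa_v$, and let $\Gamma'$ be given by Lemma~\ref{lem:ramsey}.
Let $\PP'\subset\PP$ be its cycle space.
For each of the $k$ orientations, $\prod_{v\text{ on }p}\kappa_v$ is a character of $\PP'$.
To see this, note that a vertex of degree $2$ contributes $\kappa_v^{p_i}$, where $i$ is one of its slots in $\Gamma'$.
The vertices of degree $3$ have a common sign, and they cut $\Gamma'$ into paths.
The number of these vertices on $p$ equals the number of these paths contained in $p$, which is a linear function of $p$ mod $2$.
By (\ref{eq:sign}), the function $\sgn(p)$ on $\PP'$ is therefore a linear combination of $k$ characters.

On the other hand, $\Gamma'$ has one face, so its value of $\beta$ is $2g$.
Let $n'$ be its number of vertices.
Its numbers $\Delta_\sigma$ are the Fourier coefficients of $\sgn(p)$ on $\PP'$, and each character arises from $2^{n'-1}$ families $\sigma$.
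By Lemma~\ref{lem:count}, exactly $4^g>k$ characters occur, a contradiction.

Hence the Pfaffian number of $G$ is at least $4^g$.
The upper bound of \cite{GL,Tesler} shows that it equals $4^g$, and that $G$ does not embed in a surface of smaller genus.
\end{demo}

\begin{thebibliography}{99}

\bibitem{Backens}
M.~Backens, A new Holant dichotomy inspired by quantum computation, arXiv:1702.00767.

\bibitem{Bravyi}
S.~Bravyi, Contraction of matchgate tensor networks on non-planar graphs, arXiv:0801.2989.

\bibitem{Chern}
S.~Chern, T.~Eisenk\"olbl, I.~Fischer, M.~Gangl, M.~Gatzweiler, \'A.~Guti\'errez, C.~Krattenthaler, N.~Kumari, M.~Reibnegger, M.~Sch\"onfelder and A.~Yoshida, More minor summation formulae, arXiv:2603.21021.

\bibitem{Chevalley}
C.~Chevalley, \emph{The Algebraic Theory of Spinors}, Columbia University Press, 1954.

\bibitem{CS}
J.~Cudby and S.~Strelchuk, Gaussian decomposition of magic states for matchgate computations, arXiv:2307.12654.

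\bibitem{GL}
A.~Galluccio and M.~Loebl, On the theory of Pfaffian orientations. I. Perfect matchings and permanents, Electron. J. Combin. {\bf 6} (1999), R6.

\bibitem{IW}
M.~Ishikawa and M.~Wakayama, Minor summation formula of Pfaffians, Linear and Multilinear Algebra {\bf 39} (1995), 285--305.

\bibitem{IZ}
M.~Ishikawa and J.~Zeng, Minor summation formula of hyperpfaffians and Selberg integrals, arXiv:2008.09776.

\bibitem{JML}
E.~Junchaya, A.~A.~A.~Miranda and C.~L.~Lucchesi, Lower bounds for the Pfaffian number of graphs, arXiv:2603.00334.

\bibitem{LM}
M.~Loebl and G.~Masbaum, On the optimality of the Arf invariant formula for graph polynomials, arXiv:0908.2925.

\bibitem{LT}
J.-G.~Luque and J.-Y.~Thibon, Pfaffian and hafnian identities in shuffle algebras, arXiv:math/0204026.

\bibitem{OM}
N.~Ohsaka and T.~Matsuoka, Computational complexity of normalizing constants for the product of determinantal point processes, arXiv:2111.14148.

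\bibitem{Okada}
S.~Okada, Pfaffian formulas and Schur $Q$-function identities, Adv. Math. {\bf 353} (2019), 446--470; arXiv:1706.01029.

\bibitem{PS}
P.~Pant and R.~Singh, Exponential lower bounds for the Pfaffian number of graphs, arXiv:2605.21077.

\bibitem{Pham}
A.~M.~Pham, A Pfaffian formula for the monomer-dimer model on surface graphs, arXiv:1705.00992.

\bibitem{RS}
O.~Reardon-Smith, Exponential lower bounds on the fermionic Gaussian rank of magic states and the bosonic coherent state rank of Fock states, arXiv:2610.03699.

\bibitem{Stembridge}
J.~R.~Stembridge, Nonintersecting paths, Pfaffians, and plane partitions, Adv. Math. {\bf 83} (1990), 96--131.

\bibitem{Tesler}
G.~Tesler, Matchings in graphs on non-orientable surfaces, J. Combin. Theory Ser. B {\bf 78} (2000), 198--231.

\bibitem{Valiant}
L.~G.~Valiant, Completeness classes in algebra, in Proc. 11th ACM Symposium on Theory of Computing (1979), 249--261.

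\bibitem{WWLL}
F.~Wei, K.-W.~Wu, Z.~Liu and Z.-W.~Liu, Robust exponential lower bounds for fermionic and bosonic Gaussian ranks, arXiv:2610.02172.

\end{thebibliography}

\end{document}
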